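\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{{\mathbb H}^2}
\newcommand{\Hs}{{\mathbb H}^3}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\C)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\QF}{\operatorname{QF}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bending along currents]{Bending along currents, entropy and proper affine actions}
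\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bridgeman, Canary and Sambarino that, in explicit neighborhoods of the Fuchsian locus, a quasifuchsian representation $\rho$ which is not fuchsian is not a critical point of entropy, and $\Ad\rho$ is the linear part of a proper affine action on $\sltwo$. Both statements follow from a single cocycle, obtained by bending along a bending lamination and slightly unbending along the Liouville current. The argument needs a hypothesis on only one side of the convex core, and it improves the bound which defines the neighborhoods.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The convex core of a quasifuchsian group which is not fuchsian has bent boundary, and one expects further bending to shorten closed geodesics. Bridgeman, Canary and Sambarino \cite{BCS} confirmed this when the boundary is \emph{moderately bent}, and drew two conclusions. If one side of the core is moderately bent, then the group is not a critical point of entropy. If both sides are, then its adjoint representation is the linear part of a proper affine action. They also found a numerical criterion for moderate bending, and hence explicit neighborhoods of the Fuchsian locus in which these conclusions hold.

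In this paper we give a simpler proof of these results. The main obstacle is that bending along the bending lamination has no effect on geodesics which lie in the boundary of the core. We observe that the formula for the variation of length is antisymmetric, so that the hypothesis of moderate bending can be used a second time: a geodesic in the boundary can only be \emph{lengthened} by bending along a geodesic which crosses it. A small amount of unbending along all geodesics at once therefore shortens the geodesics which the bending lamination misses. This produces, from one side of the core, a direction in which all lengths decrease at a uniform rate. Each of the two conclusions then takes a paragraph.

\medskip\noindent
{\bf Statement of results:}
Let $S$ be a closed oriented surface of genus at least two and let $\G=\pi_1(S)$. We write $\QF(S)$ for the space of conjugacy classes of quasifuchsian representations $\rho:\G\to\PSL(2,\C)$. The limit set $\Lambda(\rho)$ is a Jordan curve, with complementary domains $\Omega_+(\rho)$ and $\Omega_-(\rho)$. Let $\ell_\g(\rho)$ be the translation length of $\rho(\g)$. The \emph{entropy} $h(\rho)\geq1$ is the exponential growth rate of the number of conjugacy classes $[\g]$ with $\ell_\g(\rho)\le T$. It is a real analytic function on $\QF(S)$, by Ruelle \cite{ruelle}.

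Following \cite{BCS}, we call two distinct points $x,y$ on the boundary of a Jordan domain $\Omega$ a \emph{bending pair} if they lie on the boundary of a round open disk contained in $\Omega$. The domain is \emph{moderately bent} if through each bending pair there passes a round circle which meets $\partial\Omega$ only at $x$ and $y$ and does so transversely. Thus the circle separates the two arcs of $\partial\Omega\setminus\{x,y\}$.

\begin{theorem}\label{main}
Let $[\rho]\in\QF(S)$ be nonfuchsian, and suppose that at least one of $\Omega_+(\rho)$ and $\Omega_-(\rho)$ is moderately bent. Then
\begin{enumerate}
\item $[\rho]$ is not a critical point of $h$, and
\item $\G$ has a properly discontinuous affine action on $\sltwo$ with linear part $\Ad\rho$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{BCS}. Part (2) is \cite[Theorem 1.2]{BCS}, where both domains are required to be moderately bent. We deduce both parts from the following statement.

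\begin{theorem}\label{shorten}
Under the hypotheses of Theorem \ref{main}, there exist a tangent vector $w\in\mathsf T_{[\rho]}\QF(S)$ and $K>0$ so that $\dd\ell_\g(w)\le-K\ell_\g(\rho)$ for all nontrivial $\g\in\G$.
\end{theorem}

For $\nu\in\{\pm\}$, let $\beta_\nu$ be the bending lamination on the side of the convex core facing $\Omega_\nu(\rho)$. Its \emph{$L$-roundness} $\|\beta_\nu\|_L$ is the supremum of the measures of geodesic arcs of length less than $L$. Our criterion for moderate bending involves the Gudermannian function
$$\gd(L)=\int_0^L\sech t\,\dd t=\sin^{-1}(\tanh L),\qquad\text{with inverse}\qquad \gd^{-1}(b)=\int_0^b\sec\phi\,\dd\phi .$$

\begin{theorem}\label{round}
If $[\rho]\in\QF(S)$ and $\|\beta_\nu\|_L<\gd(L)$ for some $L>0$, then $\Omega_\nu(\rho)$ is moderately bent.
\end{theorem}

In \cite[Theorem 1.5]{BCS} the threshold is the function $r$ given by $r(L)\sec r(L)=L$ for $L\le1$ and by $r(L)=L\sech L$ for $L>1$. Since $\sec$ is increasing and $\sech$ is decreasing, the two integrals above show that $r(L)<\gd(L)$ for all $L$. For instance, $r(1)\approx.739$ and $\gd(1)\approx.866$. The neighborhoods $U(S)$ and $V(S)$ of \cite[Corollary 1.6]{BCS} are the sets where $\|\beta_\nu\|_L<r(L)$ holds, for some $L$, on at least one side and on each side respectively. That corollary is therefore contained in the next one.

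\begin{corollary}\label{nbhd}
The sets $V(S)\subset U(S)\subset W(S)$, where
$$W(S)=\{[\rho]\in\QF(S):\|\beta_\nu\|_L<\gd(L)\text{ for some }\nu\in\{\pm\}\text{ and }L>0\},$$
are open neighborhoods of the Fuchsian locus. Both conclusions of Theorem \ref{main} hold at every nonfuchsian point of $W(S)$.
\end{corollary}

The proof of Theorem \ref{main} uses only the basic structure of the convex hull boundary and the smoothness of the representation variety. For Theorem \ref{round} we also approximate a pleated plane by finitely bent ones, and for the openness in Corollary \ref{nbhd} we use the continuity of the bending lamination. These facts are stated in Section \ref{background}. No result of \cite{BCS} is used. We do not revisit the applications in \cite{BCS} to other complex Lie groups.

\medskip\noindent
{\bf Historical background:}
Bowen \cite{bowen} proved that $h$ is minimal exactly on the Fuchsian locus, and Bridgeman \cite{bridgeman} that it has no local maxima. Margulis \cite{margulis} found the first proper affine actions of nonabelian free groups. Danciger, Gu\'eritaud and Kassel \cite{DGK} obtained proper affine actions of surface groups on $\sltwo$ from uniformly contracting deformations of particular quasifuchsian groups.

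The closest work to ours is \cite{BCS}, to which we owe the notion of moderate bending and the strategy of studying lengths under bending. The proof there rests on Kourouniotis' theory of bending deformations \cite{kouron,kouron-cont}, on the fact that $\beta_+$ and $\beta_-$ bind \cite{BO}, on a theorem of Sambarino about the variation of entropy, on a properness criterion of Kassel and Smilga, and on the embedding theorem and hill function of \cite{BCY}. Our proofs of the results above need none of these.

Several of our steps are versions of known arguments. Lemma \ref{sign} is the cross ratio computation from the proof of \cite[Theorem 1.3]{BCS}, where it is applied to bending lines. Proposition \ref{variation} is a form of the cosine formula of Wolpert \cite{wolpert}, Goldman \cite{goldman86} and Kourouniotis \cite{kouron}; see Bridgeman and Labourie \cite{BL} for general currents. Writing such variations as integrals over orbits of the geodesic flow is an idea we take from Goldman, Labourie and Margulis \cite{GLM}. Positivity of harmonic functions was used to control dimension by Ransford \cite{ransford} and Astala \cite{astala}. Section \ref{affine} is the rank one case of an argument going back to Margulis \cite{margulis}, and the differential inequality in Section \ref{angles} comes from \cite{EMM,BCY}. The new ingredient is the correction by the Liouville current in Section \ref{uniform}.

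\section{Background}\label{background}

\subsection{Geodesic currents}
Let $G(\Hp)$ be the space of unoriented geodesics in $\Hp$. Two geodesics \emph{cross} if they meet in exactly one point. If $\mu$ is a locally finite measure on $G(\Hp)$ and $I\subset\Hp$ is compact, then $\mu(I)$ denotes the mass of the compact set of geodesics which meet $I$. If $\mu_n\to\mu$ in the weak$^*$ topology and the compact segments $I_n$ converge to $I$, then
\begin{equation}\label{usc}
\limsup\mu_n(I_n)\le\mu(I),
\end{equation}
because $I_n$ eventually lies in any compact neighborhood of $I$.

When $\G$ acts on $\Hp$ as a cocompact fuchsian group, a \emph{geodesic current} is a $\G$-invariant locally finite measure on $G(\Hp)$. A current gives mass $O(e^R)$ to a ball of radius $R$, since the ball is covered by $O(e^R)$ translates of a compact fundamental domain. The \emph{Liouville current} $\lambda$ is the current, unique up to scale, which is invariant under all isometries. We only use that it has full support.

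\subsection{The convex hull and its bending lamination}\label{hull}
Fix a nonfuchsian quasifuchsian representation $\rho$ and a sign $\nu$, and write $\Lambda=\Lambda(\rho)$, $\Omega=\Omega_\nu(\rho)$ and $\beta=\beta_\nu$. Let $\Sigma$ be the boundary component of the convex hull of $\Lambda$ which faces $\Omega$. The first two facts below are due to Thurston and to Epstein and Marden \cite{EM}.

\begin{enumerate}
\item[(A)] There is a cocompact fuchsian action of $\G$ on $\Hp$ and a $\rho$-equivariant isometry $f$ from $\Hp$ to $\Sigma$ with its path metric. It extends continuously to a homeomorphism $\partial\Hp\to\Lambda$. The bending measure $\beta$ is a geodesic current whose support consists of disjoint geodesics, called \emph{leaves}. The geodesics of $\Hs$ contained in $\Sigma$ are exactly the images of the geodesics which cross no leaf.
\item[(B)] Let $\beta_n\to\beta$ be finitely supported measures on the set of leaves, and let $f_n:\Hp\to\Hs$ be obtained by bending $\Hp$ along each leaf $m$ through the angle $\beta_n(\{m\})$. After composition with isometries, $f_n\to f$ uniformly on compact sets \cite[Theorem 3.11.9]{EM}.
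\item[(C)] The marked hyperbolic surface $X=\Hp/\G$ and the measured lamination $\beta$ depend continuously on $[\rho]\in\QF(S)$, where $\beta=0$ on the Fuchsian locus (Keen and Series \cite{KS}).
\end{enumerate}

We identify $\partial\Hp$ with $\Lambda$, orient $\Lambda$ so that $\Omega$ lies on its left, and give $\Hp$ the orientation which induces this one on its boundary. A geodesic in $\Hp$ will be called \emph{flat} if its endpoints form a bending pair for $\Omega$. This says that the geodesic of $\Hs$ with these endpoints lies in a support plane facing $\Omega$, that is, in $\Sigma$. So, by (A), a geodesic is flat if and only if it crosses no leaf. In particular, leaves are flat.

\subsection{Cocycles and lengths}\label{cocycles}
A \emph{cocycle} is a map $w:\G\to\sltwo$ with $w(\g\eta)=w(\g)+\Ad\rho(\g)w(\eta)$. By Goldman \cite{goldman84}, the variety $\mathrm{Hom}(\G,\PSL(2,\C))$ is smooth at $\rho$ and its tangent space is the space of cocycles. Since being quasifuchsian is an open condition, for every cocycle $w$ there is a holomorphic family $\rho_z$ of quasifuchsian representations, defined near $z=0$, with
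$$\rho_0=\rho\qquad\text{and}\qquad w(\g)=\frac{\dd}{\dd z}\Big|_{z=0}\rho_z(\g)\rho(\g)^{-1}.$$
We also write $w$ for the resulting tangent vector to $\QF(S)$.

Let $\langle A,B\rangle=\frac12\operatorname{tr}(AB)$. If $g$ is an oriented geodesic running from $g_-\in\Lambda$ to $g_+\in\Lambda$, let $N(g)\in\sltwo$ be the matrix acting by $\pm1$ on the line $g_\pm\in\mathbb P(\C^2)$. Reversing $g$ changes the sign of $N(g)$, and $N(\g g)=\Ad\rho(\g)N(g)$. If $\g\neq1$ has oriented axis $g$, we put $N_\g=N(g)$. This vector is fixed by $\Ad\rho(\g)$, so
\begin{equation}\label{neutral}
\langle\Ad\rho(\g)Y,N_\g\rangle=\langle Y,N_\g\rangle\qquad\text{for all }Y\in\sltwo.
\end{equation}
Conjugate so that $\rho(\g)=\pm\diag(\zeta,\zeta^{-1})$ with $|\zeta|>1$. Then $N_\g=\diag(1,-1)$ and $\ell_\g=2\log|\zeta|$. The logarithmic derivative of the eigenvalue $\zeta$ along $\rho_z$ is the upper left entry of $w(\g)$. Therefore
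\begin{equation}\label{dl}
\dd\ell_\g(w)=2\Re\langle w(\g),N_\g\rangle .
\end{equation}

\section{Variation of length}

In this section we attach a cocycle to every current and compute its effect on lengths.

If $g,m\in G(\Hp)$ cross, orient them so that $g_-,m_-,g_+,m_+$ occur in positive cyclic order. Equivalently, $g$ passes from the left of $m$ to the right of $m$. We define
$$k(g,m)=\Im\langle N(g),N(m)\rangle,$$
and we put $k(g,m)=0$ if $g$ and $m$ do not cross. The two admissible choices of orientation differ by reversing both geodesics, so $k$ is well defined. It is $\G$-invariant. Exchanging $g$ and $m$ requires reversing just one of them, so
\begin{equation}\label{anti}
k(m,g)=-k(g,m).
\end{equation}
If $g$ and $m$ share an endpoint, then $N(g)$ and $N(m)$ are simultaneously triangular, and $\langle N(g),N(m)\rangle=\pm1$ is real. A limit of crossing pairs either crosses or shares an endpoint, so $k$ is continuous. It is bounded, because $\G$ moves every crossing pair into a fixed compact set of pairs.

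For a unit tangent vector $v$ at $x\in\Hp$, let $g_v$ be the geodesic it determines. Given a current $\mu$, we define
$$F_\mu(v)=\int_{m\text{ crossing }g_v}e^{-2d(x,\,g_v\cap m)}\,k(g_v,m)\,\dd\mu(m).$$
The integrand, extended by zero, is continuous in $(v,m)$ and is bounded by a multiple of $e^{-2d(x,m)}$. Since balls have mass $O(e^R)$, dominated convergence shows that $F_\mu$ is continuous. It descends to the compact space $\mathsf T^1X$.

\begin{proposition}\label{variation}
For every current $\mu$ there is a cocycle $w_\mu$ with the following property. If $\g\ne1$ translates by $P$ along its unit speed axis $g:\R\to\Hp$, then
$$\dd\ell_\g(w_\mu)=\int_0^PF_\mu(g'(s))\,\dd s .$$
\end{proposition}

\begin{proof}
For an oriented geodesic $m$, let $s_m:\Hp\to\R$ equal $\frac12$ on the right of $m$, $-\frac12$ on the left of $m$, and $0$ on $m$. The product $s_mN(m)$ does not depend on the orientation, so we may set
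$$Z(x,y)=-\frac i2\int\big(s_m(y)-s_m(x)\big)N(m)\,\dd\mu(m).$$
Only geodesics meeting $[x,y]$ contribute. Clearly $Z(x,y)+Z(y,z)=Z(x,z)$ and $Z(\g x,\g y)=\Ad\rho(\g)Z(x,y)$. Hence, for a fixed $o\in\Hp$, the map $w_\mu(\g)=Z(o,\g o)$ is a cocycle. Taking $x=g(0)$, we have
$$w_\mu(\g)=Z(x,\g x)+Z(o,x)-\Ad\rho(\g)Z(o,x),$$
so \eqref{neutral} and \eqref{dl} give $\dd\ell_\g(w_\mu)=2\Re\langle Z(x,\g x),N(g)\rangle$.

Push the signed measure $k(g,\cdot)\mu$ forward to $\R$ by sending $m$ to the time at which $g$ crosses it. We obtain a $P$-periodic signed measure $\kappa$ with
$$2\Re\langle Z(x,\g x),N(g)\rangle=\kappa([0,P))\qquad\text{and}\qquad F_\mu(g'(s))=\int_\R e^{-2|t-s|}\,\dd\kappa(t).$$
(In the first formula, the half weights at times $0$ and $P$ combine by periodicity.) Since $\int_\R e^{-2|t|}\dd t=1$, the integral of the second expression over a period equals the first.
\end{proof}

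\section{Moderate bending and uniform shortening}\label{uniform}

The hypothesis of moderate bending enters only through the following lemma.

\begin{lemma}\label{sign}
Suppose that $\Omega$ is moderately bent. Let $g$ be a flat geodesic, and let $D\subset\Omega$ be a round disk whose boundary contains the endpoints of $g$. If $m$ crosses $g$, then $k(g,m)\geq0$, and equality forces both endpoints of $m$ to lie on $\partial D$.
\end{lemma}

\begin{proof}
Normalize so that $g_-=0$, $g_+=\infty$ and $D$ is the upper half-plane. The two arcs of $\Lambda\setminus\{0,\infty\}$ lie in the closed lower half-plane and are separated by a line through $0$. So, for some $\phi\in(0,\pi)$, one arc lies in each of the sectors
$$\{-\phi<\arg z\le0\}\qquad\text{and}\qquad\{-\pi\le\arg z<-\phi\}.$$
Push each arc within its sector onto the real half-axis bounding that sector. The resulting oriented circle still has $D$ on its left, so the arc running from $0$ to $\infty$ is the one in the first sector. Thus $a=m_-$ lies in the first sector and $b=m_+$ lies in the second, and $0<\arg a-\arg b\le\pi$. Now
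$$N(g)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad N(m)=\frac1{b-a}\begin{pmatrix}a+b&-2ab\\2&-a-b\end{pmatrix},$$
so
$$k(g,m)=\Im\,\frac{b+a}{b-a}=\frac{2|a||b|}{|b-a|^2}\,\sin(\arg a-\arg b)\geq0 .$$
Equality requires $\arg a=0$ and $\arg b=-\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shorten}]
Choose $\nu$ so that $\Omega$ is moderately bent. We apply Lemma \ref{sign} twice.

First, $F_\beta\le0$ everywhere, and $F_\beta(v)<0$ if $g_v$ is not flat. Indeed, every leaf $m$ is flat, so $k(g_v,m)=-k(m,g_v)\le0$ by \eqref{anti}. If $g_v$ is not flat, then it crosses a leaf $m$, and $k(m,g_v)>0$ because the endpoints of $g_v$ are not a bending pair. Since $k$ is continuous and $m$ lies in the support of $\beta$, the integral is negative.

Second, $F_\lambda(v)>0$ if $g_v$ is flat. Indeed, in this case $k(g_v,m)\geq0$ for every $m$. Since $\rho$ is not fuchsian, $\Lambda$ is not contained in the circle $\partial D$ associated to $g_v$. So some geodesic $m$ crossing $g_v$ has an endpoint off $\partial D$, and then $k(g_v,m)>0$. Since $\lambda$ has full support, the integral is positive.

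It follows that $F_\beta$ is negative on the compact set $\{F_\lambda\le0\}\subset\mathsf T^1X$. Hence $F_\beta-\epsilon F_\lambda$ is negative on this set for some $\epsilon>0$. It is negative on the complement as well, because $F_\beta\le0$. By compactness, $F_\beta-\epsilon F_\lambda\le-K$ for some $K>0$. If we let
$$w=w_\beta-\epsilon w_\lambda,$$
then Proposition \ref{variation} gives $\dd\ell_\g(w)\le-KP$, where $P$ is the translation length of $\g$ in $\Hp$. Finally, $P\geq\ell_\g(\rho)$ since $f$ is equivariant and $1$-Lipschitz.
\end{proof}

\begin{remark}
The same argument recovers Theorems 1.3 and 1.4 of \cite{BCS}, although we do not need them. For a weighted multicurve $\mu$, differentiating the product of rotations which defines bending shows that $w_\mu$ is the infinitesimal bending along $\mu$ away from $\Omega$. By continuity \cite{kouron-cont}, this holds for all measured laminations. The first step above then gives \cite[Theorem 1.3]{BCS}.

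Now suppose that both sides are moderately bent. Proposition \ref{variation} holds for any hyperbolic structure on $S$, so we may define $F_{\beta_+}$ and $F_{\beta_-}$ on the same space $\mathsf T^1X$, each with the orientation of $\Lambda$ given by its own side. Both are nonpositive. A common zero would give disjoint round disks in $\Omega_+$ and $\Omega_-$ whose boundaries share two points. Such disks have the same boundary, so $\Lambda$ would be a circle. Hence $F_{\beta_+}+F_{\beta_-}<0$, which gives \cite[Theorem 1.4]{BCS}.
\end{remark}

\section{Critical points of entropy}

Because the shortening is uniform, we can compare entropies directly. We only need a second order estimate which is uniform in $\g$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $w$ and $K$ be given by Theorem \ref{shorten}, and let $\rho_z$ be a holomorphic family tangent to $w$ as in Section \ref{cocycles}. After rescaling $w$ and $K$, we may assume that $\rho_z$ is defined on the unit disk. If $\g\neq1$, then $p(z)=\ell_\g(\rho_z)$ is positive. It is harmonic, since locally it is twice the logarithm of the modulus of a holomorphically varying eigenvalue. So
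$$p(te^{i\phi})=\sum_{n\in\mathbb Z}c_nt^{|n|}e^{in\phi},$$
and positivity implies that $|c_n|\le c_0=p(0)$. Therefore, for $0\le t\le\frac12$,
$$\ell_\g(\rho_t)\le\ell_\g(\rho)+t\,\dd\ell_\g(w)+4t^2\ell_\g(\rho)\le(1-Kt+4t^2)\,\ell_\g(\rho).$$
This holds for every $\g$, so $h(\rho_t)\geq h(\rho)/(1-Kt+4t^2)$ by the definition of entropy. Hence $\dd h(w)\geq Kh(\rho)>0$.
\end{proof}

\section{Proper affine actions}\label{affine}

The same cocycle provides the translational part of the action.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $w$ be the cocycle of Theorem \ref{shorten}. Then
$$\sigma(\g)Y=\Ad\rho(\g)Y+w(\g)$$
defines an affine action of $\G$ on $\sltwo$. If it is not properly discontinuous, then there are distinct $\g_n\in\G$ and vectors $Y_n$ so that both $Y_n$ and $\sigma(\g_n)Y_n$ are bounded.

Fix $o\in\Hs$, and pass to a subsequence so that $\rho(\g_n)o\to p\in\Lambda$ and $\rho(\g_n)^{-1}o\to q\in\Lambda$. Replacing $\g_n$ by $\eta\g_n$, for a fixed $\eta\in\G$, preserves the boundedness and replaces $(p,q)$ by $(\rho(\eta)p,q)$. Since $\rho(\G)$ has no global fixed point, we may assume that $p\neq q$. The attracting and repelling fixed points of $\rho(\g_n)$ then converge to $p$ and $q$. Consequently $N_{\g_n}$ converges, the axes of $\rho(\g_n)$ stay a bounded distance from $o$, and $\ell_{\g_n}(\rho)\to\infty$. By \eqref{neutral} and \eqref{dl},
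$$2\Re\langle\sigma(\g_n)Y_n-Y_n,N_{\g_n}\rangle=2\Re\langle w(\g_n),N_{\g_n}\rangle\le-K\ell_{\g_n}(\rho)\longrightarrow-\infty .$$
The left-hand side is bounded, which is a contradiction.
\end{proof}

\section{Angles and roundness}\label{angles}

In this section we prove Theorem \ref{round} and Corollary \ref{nbhd}.

\subsection{Piecewise geodesics}
Suppose that $0<b<\gd(L)$. Then $b<\frac\pi2$ and $\int_0^b\sec\phi\,\dd\phi<L$, so we may choose $\theta_0\in(b,\frac\pi2)$, close to $\frac\pi2$, with
\begin{equation}\label{theta0}
\int_{\theta_0-b}^{\theta_0}\frac{\dd\phi}{\sin\phi}<L .
\end{equation}

\begin{lemma}\label{cone}
Let $c:\R\to\Hs$ be a unit speed piecewise geodesic with finitely many vertices, and let $\tau>0$. Suppose that the exterior angles in each closed subinterval of $[0,\tau]$ of length at most $L$ have sum at most $b$. Then $c(\tau)\ne c(0)$, and both one-sided tangent vectors at $c(\tau)$ make an angle less than $\theta_0$ with the direction pointing away from $c(0)$.
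\end{lemma}

\begin{proof}
Let $\delta(t)=d(c(0),c(t))$, and let $\theta(t)$ be the angle between the right derivative of $c$ at $t$ and the direction pointing away from $c(0)$. On the first edge $\theta=0$. Along each edge, hyperbolic trigonometry gives
$$\delta'=\cos\theta\qquad\text{and}\qquad\theta'=-\coth\delta\,\sin\theta\le-\sin\theta .$$
At a vertex, $\theta$ jumps by at most the exterior angle. As long as $\theta<\theta_0$, the distance $\delta$ increases and $\theta$ remains defined. Since $\theta$ is nonincreasing on edges, it suffices to show that $\theta<\theta_0$ on $(0,\tau]$.

If not, let $T$ be the first time with $\theta(T)\geq\theta_0$, and put
$$y(s)=\theta_0-b+\int_{T-s}^T\sin\theta(t)\,\dd t .$$
For $0<s<T$ with $s\le L$, the jumps of $\theta$ in $(T-s,T]$ total at most $b$. Integrating the inequality for $\theta'$ gives
$$0<\theta_0-b\le y(s)\le\theta(T-s)<\theta_0 .$$
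Since $\theta$ vanishes near $0$, this forces $T>L$. Moreover $y'(s)=\sin\theta(T-s)\geq\sin y(s)$ for almost every $s\in[0,L]$. Therefore
$$L\le\int_0^L\frac{y'(s)}{\sin y(s)}\,\dd s\le\int_{\theta_0-b}^{\theta_0}\frac{\dd\phi}{\sin\phi},$$
which contradicts \eqref{theta0}.
\end{proof}

\subsection{Proof of Theorem \ref{round}}
A round disk is moderately bent, so we may assume that $\rho$ is not fuchsian. Choose $L'<L$ and $b$ with $\|\beta\|_L<b<\gd(L')$, and choose $\theta_0$ as in \eqref{theta0} for $b$ and $L'$. Let $\beta_n$ and $f_n\to f$ be as in (B).

Let $g$ be an oriented flat geodesic. It crosses no leaf, so $f_n$ is totally geodesic on the closure of the complementary region of $\beta_n$ lying immediately to the left of $g$. Let $Q_n$ be the plane through $f_n(g)$ perpendicular to the image of this region, cooriented from left to right. After passing to a subsequence, $Q_n$ converges to a cooriented plane $Q$ containing $f(g)$. We claim that $\partial Q$ is the required circle.

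Let $\alpha$ be a unit speed geodesic which crosses $g$ perpendicularly, from left to right, at time $0$. The path $c_n=f_n\circ\alpha$ is piecewise geodesic, and its exterior angles are at most the weights of the corresponding leaves of $\beta_n$. Its left derivative at $0$ is the positive unit normal $\mathbf n_n$ to $Q_n$. Fix $\tau>0$. By \eqref{usc} and compactness, for all large $n$ every closed subsegment of $\alpha([-\tau,\tau])$ of length at most $L'$ has $\beta_n$-mass less than $b$. So Lemma \ref{cone} applies to $t\mapsto c_n(\tau-t)$ and to $t\mapsto c_n(t-\tau)$. It shows that $c_n(\pm\tau)$ lies in the cone with vertex $c_n(0)$, axis $\pm\mathbf n_n$ and half-angle $\theta_0$.

Let $n\to\infty$ and then $\tau\to\infty$. We find that the endpoints $\alpha(\pm\infty)\in\Lambda$ are seen from $f(\alpha(0))$ at angle at most $\theta_0<\frac\pi2$ from the positive and negative normals to $Q$ respectively. Hence they lie strictly on the positive and negative sides of $\partial Q$. Every point of $\Lambda\setminus\{g_-,g_+\}$ is an endpoint of such a geodesic $\alpha$. So $\partial Q$ meets $\Lambda$ only at $g_-$ and $g_+$, and it separates the two arcs between them. \qed

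\subsection{Proof of Corollary \ref{nbhd}}
All three sets contain the Fuchsian locus, where $\beta_\pm=0$. The last assertion follows from Theorems \ref{main} and \ref{round}. It remains to check openness.

Suppose that $[\rho_n]\to[\rho]$. By (C), we may normalize so that the fuchsian actions on $\Hp$ converge and $\beta_\nu(\rho_n)\to\beta_\nu(\rho)$. The quotient surfaces have bounded diameter, so roundness can be computed from segments in a fixed compact set. Then \eqref{usc} gives
$$\limsup\|\beta_\nu(\rho_n)\|_{L'}\le\|\beta_\nu(\rho)\|_L\qquad\text{whenever }L'<L .$$
Both $\gd$ and $r$ are continuous from the left. So if $\|\beta_\nu(\rho)\|_L$ is less than $\gd(L)$, or less than $r(L)$, then for $L'$ slightly smaller than $L$ the corresponding inequality at $L'$ holds for $\rho_n$ when $n$ is large. \qed

\end{document}
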